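\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newcommand{\bfF}{\mathbf{F}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lc}{\preccurlyeq}
\def\sumx{\sideset{}{^\star}\sum}
\def\sumn{\sideset{}{^\natural}\sum}
\def\sumb{\sideset{}{^\flat}\sum}

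\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Second Moment and Non-vanishing of $L(1/2,\As(f)\times\phi)$]{On the Second Moment and the Non-vanishing of $L(1/2,\As(f)\times\phi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a real quadratic field $\bfF$ of narrow class number one and a Hecke--Maass cusp form $\phi$ for $\SL_2(\BZ)$. We prove an asymptotic formula, with a power saving, for the second moment of the degree $8$ central values $L(1/2,\As(f)\times\phi)$, as $f$ runs over the Hilbert eigenforms over $\bfF$ of parallel weight at most $K$. The formula allows shifts and twists, and it implies that a positive proportion of these central values are non-zero. For holomorphic $\phi$ the root number is $-1$, and we prove the same results for the central derivative.
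\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\bfF$ is a fixed real quadratic field, with discriminant $d$ and ring of integers $\SO$. Its narrow class number is assumed to be one, so a non-zero ideal may be named by any of its generators in the set $\SO^+$ of totally positive integers.

For even $k$, let $H_k$ be an orthogonal basis of Hecke eigenforms for the cusp forms of weight $(k,k)$ on $\SL_2(\SO)$; thus $\# H_k\asymp k^2$ for large $k$. We write $\lambda_f(\nu)$ for the normalized Hecke eigenvalues of $f\in H_k$. The harmonic weights $\omega_f=k^{o(1)}$ are scaled so that $\sum_{f\in H_k}\omega_f\sim k^2$.

Asai \cite{Asai} attached to $f$ the degree $4$ Euler product
\[
L(s,\As(f))=\zeta(2s)\sum_{n\in\BZ_+}\lambda_f(n)n^{-s}.
\]
By Ramakrishnan \cite{Ram02} and Krishnamurthy \cite{Kr03}, it belongs to an automorphic representation $\As(f)$ of $\GL_4$ over $\BQ$. Luo \cite{Luo24} proved the mean Lindel\"of bound for the second moment of $L(1/2,\As(f))$. Li and Qi \cite{LQ2} sharpened this to an asymptotic formula, and deduced non-vanishing for a proportion $\gg 1/\log k$ of the family, counted with harmonic weights.

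Much less is known about the degree $8$ convolution with a fixed Hecke--Maass cusp form $\phi$ for $\SL_2(\BZ)$, whose conductor has size $k^4$. By means of a new large sieve inequality, Li and Qi \cite{LQ} showed that
\begin{equation}\label{1eq: LQ}
\sum_{K<k\leqslant K+\sqrt K}\ \sumx_{f\in H_k}|L(1/2,\As(f)\times\phi)|^2\ll K^{7/2+\ve},
\end{equation}
where $\star$ keeps only those $f$ for which $\As(f)$ is cuspidal. This gives $k^{7/2+\ve}$ for a single weight, and $K^{4+\ve}$ for the roughly $K^3$ forms of weight at most $K$.

\subsection{Main Results}

We determine the second moment over $k\leqslant K$ asymptotically. Holomorphic eigenforms $\phi$ for $\SL_2(\BZ)$ are also allowed. For these the central value vanishes trivially once $k$ is large, so we study the derivative. Put
\[
\iota=\begin{cases}0,&\text{if $\phi$ is a Maass cusp form},\\ 1,&\text{if $\phi$ is a holomorphic cusp form},\end{cases}
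\qquad \epsilon_\phi=(-1)^\iota .
\]

\begin{theorem}\label{thm: moment}
There are an absolute constant $\delta>0$ and a polynomial $P_{\bfF,\phi}$ of degree $2\iota+1$, with positive leading coefficient, such that
\begin{equation}\label{1eq: moment}
\sum_{k\leqslant K}\ \sum_{f\in H_k}\omega_f\,L^{(\iota)}(1/2,\As(f)\times\phi)^2=K^3P_{\bfF,\phi}(\log K)+O(K^{3-\delta}).
\end{equation}
The same formula holds for the sum restricted to cuspidal Asai lifts.
\end{theorem}

Our second result is that the order of vanishing at the center is often the least one that the root number permits.

\begin{theorem}\label{thm: nonvanishing}
For a positive proportion of the forms $f\in\bigcup_{k\leqslant K}H_k$, as $K\to\infty$, the function $L(s,\As(f)\times\phi)$ has order exactly $\iota$ at $s=1/2$.

More precisely, there are an absolute $\delta>0$ and a constant $c_{\bfF,\phi}>0$ with the following property. Let $K$ be large, $K^{1-\delta}\leqslant H\leqslant K$, and $0<\vartheta<1$. Then
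\[
\#\big\{f\in H_k: L^{(\iota)}(1/2,\As(f)\times\phi)\neq0\big\}\geqslant c_{\bfF,\phi}\,\vartheta^2\cdot\# H_k
\]
for all but at most $\vartheta H$ of the even weights $K<k\leqslant K+H$.
\end{theorem}

\begin{remark}
The proportions in Theorem \ref{thm: nonvanishing} are natural ones, without harmonic weights. For the degree $3$ family of symmetric squares, an averaged second moment and positive-proportion non-vanishing in the weight aspect are due to Khan \cite{Khan}.
\end{remark}

\begin{remark}
The average over $k$ is essential to our method. For a single weight, \eqref{1eq: moment} gives the bound $O(k^{3-\delta})$, which improves the exponent $7/2$ of \cite{LQ}. We do not reach the conjectured bound $O(k^{2+\ve})$.
\end{remark}

Both theorems come from a shifted and twisted moment. Write $\kappa=k-1$. For a smooth function $h$ supported in $[1/2,4]$, put
\[
\langle X\rangle=\frac1K\sum_{2|k}\frac{h(\kappa/K)}{\kappa^2}\sum_{f\in H_k}\omega_fX(f).
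\]
Let $\Lambda_f(u)=G_\kappa(u)L(1/2+u,\As(f)\times\phi)$ be the completed $L$-function, normalized by $G_\kappa(0)=1$ (see \S\ref{sec: Asai}). Let $Z_\ell(u,v)$ be the Euler product defined in \S\ref{sec: Z}, and set
\begin{equation}\label{1eq: cZ}
\cZ(u,v)=Z_\ell(u,v)\cdot\frac1K\sum_{2\nmid\kappa}h(\kappa/K)G_\kappa(u)G_\kappa(v).
\end{equation}

\begin{theorem}\label{thm: twisted}
There are absolute constants $\delta_0>0$ and $J$ such that the following holds for large $K$. Let $\ell\in\SO^+$ be such that $N(\ell)$ is a square and $N(\ell)\leqslant K^{\delta_0}$. Then for complex $|\alpha|,|\beta|\leqslant2/\log K$ we have
\begin{align*}
\langle\lambda_f(\ell)\Lambda_f(\alpha)\Lambda_f(\beta)\rangle
={}&\cZ(\alpha,\beta)+\epsilon_\phi\cZ(-\alpha,\beta)+\epsilon_\phi\cZ(\alpha,-\beta)+\cZ(-\alpha,-\beta)\\
&+O\big(\|h\|_JK^{-\delta_0}\big),
\end{align*}
where $\|h\|_J$ is the $C^J$-norm of $h$.
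\end{theorem}

These four terms are the ones predicted by the recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS}.

\subsection{Remarks on the Proof of Theorem \ref{thm: twisted}}

We take from \cite{LQ} the idea of averaging the Petersson formula over $k$ and expressing the resulting sum of Bessel products through $J_0$. After this we use the automorphy of $\phi$ in place of a large sieve. Suppose for simplicity that the Petersson formula is applied to $\lambda_f(m)\lambda_f(n)$, with rational $m\asymp Y_1$, $n\asymp Y_2$, and $Y_1,Y_2$ close to $K^2$. There are three steps.

First, only about $K$ moduli $c\in\SO$ survive the average, and they lie on a few lines $|c'|-c=\rho$. Wilton's bound shows that each modulus contributes $O(K^{\ve-1})$. This already gives the mean Lindel\"of bound.

Second, on a line with $\rho\neq0$, the Kloosterman sum over $\bfF$ is essentially the rational one $S(m,\rho^2\bar dn;|N(c)|)$. Relations of this kind go back to Zagier \cite{Zagier} (see also \cite{Herman}); what matters here is that $\rho$ is small. The Vorono\"i formula then leads to shifted convolution sums, as in \cite{DFI,KMV}. Non-zero shifts give a power saving, and so do the lines with $\rho=0$, thanks to quadratic Gauss sums.

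Third, the zero shift gives a genuine main term, which would be laborious to compute in the presence of twists. We prove only that it depends on $Y_1$ and $Y_2$ through their product. This lets us unbalance the two lengths, after which the functional equation expresses the main term by diagonal sums.

\subsection*{Notation}
We write $e(x)=\exp(2\pi ix)$. Implied constants may depend on $\bfF$, $\phi$, and the small number $\ve>0$, which may change from line to line. A quantity is \emph{negligible} if it is $O(K^{-A})$ for a constant $A$ as large as we please. A \emph{test function} is a smooth function supported in a fixed compact subset of $\BR_+^n$.

In the end $\ve$ and $A$ are fixed absolute constants, so only boundedly many derivatives of any test function are used. Our sums are linear in each test function. Hence the implied constants are $O(\|\cdot\|_J)$ in each of them, for an absolute $J$. We suppress this dependence in the proofs.

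\section{Preliminaries}

\subsection{Basic Definitions}\label{sec: basic}

For $\xi\in\bfF\subset\BR$, let $\xi'$, $N(\xi)$, and $\Tr(\xi)$ be its conjugate, norm, and trace. An ideal is \emph{primitive} if no rational prime divides it; sums over primitive ideals carry the sign $\natural$. Checking one prime at a time, we see that every ideal of square norm has the form $(b\xi^2)$, with $b\in\BZ_+$ and $\xi\in\SO^+$.

We write $S(m,n;q)$ for the classical Kloosterman sum, and
\[
S_\bfF(\nu_1,\nu_2;c)=\sum_{\gamma\in(\SO/c)^\times}e\Big(\Tr\Big(\frac{\nu_1\gamma+\nu_2\bar\gamma}{c\sqrt d}\Big)\Big),
\]
where a bar denotes the inverse to the relevant modulus.

The field $\bfF$ has no non-trivial narrow class character. Consequently no $f\in H_k$ is dihedral, and no two distinct $f\in H_k$ are twists of each other. Every $f$ satisfies the Ramanujan conjecture \cite{Blasius}.

\subsection{The Petersson Formula}

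With $\omega_f=c_\bfF/L(1,\Ad f)$ for a suitable $c_\bfF>0$, we have for $k\geqslant4$ and $\nu_1,\nu_2\in\SO^+$ (see \cite{Luo03,Trotabas})
\begin{equation}\label{2eq: Petersson}
\frac1{\kappa^2}\sum_{f\in H_k}\omega_f\lambda_f(\nu_1)\lambda_f(\nu_2)=\mathbf 1_{(\nu_1)=(\nu_2)}+\Delta_\kappa(\nu_1,\nu_2),
\end{equation}
where
\[
\Delta_\kappa(\nu_1,\nu_2)=\frac{4\pi^2}{\sqrt d}\sum_{c\in\SO,\ c>0}\frac{S_\bfF(\nu_1,\nu_2;c)}{|N(c)|}
J_\kappa\bigg(\frac{4\pi\sqrt{\nu_1\nu_2}}{c\sqrt d}\bigg)J_\kappa\bigg(\frac{4\pi\sqrt{\nu_1'\nu_2'}}{|c'|\sqrt d}\bigg).
\]
Moreover $k^{-\ve}\ll\omega_f\ll k^\ve$ (see \cite{HL} and \cite[\S2.2]{LQ}). It follows from \eqref{2eq: Petersson} that $\Delta_\kappa(\nu_1,\nu_2)$ depends only on the two ideals and is $O((kN(\nu_1\nu_2))^\ve)$.

\begin{remark}
In \cite{LQ} the arguments of the Bessel functions are printed without $\sqrt d$. This factor arises because Fourier coefficients are indexed by the inverse different. None of our arguments is sensitive to it.
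\end{remark}

\subsection{Bessel Functions}

We need the following facts from \cite[\S\S2.2, 3.31, 6.21, 11.2, 13.42]{Watson}. For $x,y>0$, integers $\kappa\geqslant1$, and $n,j\geqslant0$,
\begin{gather}
\label{2eq: J bounds}
|J_n^{(j)}(x)|\leqslant1,\qquad |J_\kappa(x)|\leqslant\Big(\frac{ex}{2\kappa}\Big)^\kappa,\qquad \int_0^\infty J_\kappa(x)^2\frac{\nd x}x=\frac1{2\kappa},\\
\label{2eq: Mehler}
J_0(2\sqrt{xy})=\frac1\pi\int_0^\infty\sin(xr+y/r)\frac{\nd r}r,\\
\label{2eq: Neumann}
J_0\big(\sqrt{x^2+y^2-2xy\cos\theta}\,\big)=\sum_{n\in\BZ}J_n(x)J_n(y)\exp(in\theta).
\end{gather}

\subsection{Sums of Hecke Eigenvalues of $\phi$}

The Satake parameters of $\phi$ at $p$ are at most $p^{7/64}$ in modulus \cite{Kim}. We have the Rankin--Selberg and Wilton bounds
\begin{equation}\label{2eq: Wilton}
\sum_{n\leqslant X}\lambda_\phi(n)^2\ll X,\qquad \sum_{n\leqslant X}\lambda_\phi(n)e(n\theta)\ll X^{1/2+\ve},
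\end{equation}
the latter uniformly in $\theta\in\BR$. For $(a,q)=1$ and a test function $w$, the Vorono\"i formula reads
\begin{equation}\label{2eq: Voronoi}
\sum_{n\geqslant1}\lambda_\phi(n)e\Big(\frac{an}q\Big)w\Big(\frac nX\Big)=\frac Xq\sum_{r\neq0}\lambda_\phi(|r|)e\Big(-\frac{\bar ar}q\Big)\check w\Big(\frac{rX}{q^2}\Big).
\end{equation}
Here $\check w(y)=\int w(x)\mathcal J_\phi(xy)\nd x$, with a Bessel kernel $\mathcal J_\phi(y)\ll(1+|y|)^{-1/4}$. See \cite[\S2]{HM} and \cite[Appendix A]{KMV}. If $w^{(j)}\ll\varOmega^j$ for all $j$, with $\varOmega\geqslant1$, then partial integration gives
\begin{equation}\label{2eq: Hankel}
y^j\check w^{(j)}(y)\ll\varOmega^j(1+|y|/\varOmega^2)^{-A}.
\end{equation}
If $a/q=a_1/s_1+a_2/s_2$ is a sum of reduced fractions with $(s_1,s_2)=1$, then
\begin{equation}\label{2eq: inverse}
\frac{\bar a}q\equiv\frac{\overline{a_1s_2^2}}{s_1}+\frac{\overline{a_2s_1^2}}{s_2}\pmod1 .
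\end{equation}

\begin{lem}\label{lem: RS}
Let $l_1,l_2,q\in\BZ_+$ and $a\in\BZ$. There is a number $\mathfrak c=\mathfrak c(l_1,l_2,a/q)$ such that, for any test function $V$ and any $X\geqslant1$,
\begin{align*}
\sum_{n\geqslant1}\lambda_\phi(l_1n)\lambda_\phi(l_2n)e\Big(\frac{an}q\Big)V\Big(\frac nX\Big)
=\mathfrak cX\!\int V+O\big((l_1l_2q)^{O(1)}\|V\|_4X^{3/4}\big).
\end{align*}
\end{lem}

\begin{proof}
Sort the terms by $g=(n,q)$, absorb $g$ into $l_1$ and $l_2$, and expand the exponential in Dirichlet characters $\chi$ modulo $q/g$. The series $\sum\lambda_\phi(l_1n)\lambda_\phi(l_2n)\chi(n)n^{-s}$ equals
\[
L(s,\chi)L(s,\Sym^2\phi\times\chi)/L(2s,\chi^2)
\]
times a finite Euler product over $p\,|\,l_1l_2q$. By the bound $p^{7/64}$, this finite product is holomorphic and bounded by $(2l_1l_2q)^{O(1)}$ for $\mathrm{Re}(s)\geqslant3/4$. The twisted symmetric square is entire \cite{GJ}, so the only possible pole there is a simple one at $s=1$. Now apply Mellin inversion, move the contour to $\mathrm{Re}(s)=3/4$, and use the convexity bound.
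\end{proof}

\subsection{Convoluted Asai $L$-functions}\label{sec: Asai}

If $\phi$ is a Maass form of eigenvalue $1/4+t_\phi^2$, put $\tau_1=-\tau_2=it_\phi$. If $\phi$ is holomorphic of weight $k_\phi$, put $\tau_1=\tau_2=(k_\phi-1)/2$ and assume $k>k_\phi$. Define
\begin{gather*}
\gamma_\kappa(s)=d^s(2\pi)^{-4s}\Gamma(s+\kappa+\tau_1)\Gamma(s+\kappa-\tau_1)\Gamma(s+\tau_1)\Gamma(s+\tau_2),\\
G_\kappa(u)=\gamma_\kappa(1/2+u)/\gamma_\kappa(1/2).
\end{gather*}
Then $\Lambda_f(u)$ is entire and bounded in vertical strips, and
\begin{equation}\label{2eq: FE}
\Lambda_f(-u)=\epsilon_\phi\Lambda_f(u);
\end{equation}
see \cite{Ram02} and \cite[\S9.2]{LQ}. In particular $\Lambda_f^{(\iota)}(0)=L^{(\iota)}(1/2,\As(f)\times\phi)$, a real number.

By the criterion of Prasad and Ramakrishnan \cite[Appendix A]{Kr12} and by \S\ref{sec: basic}, $\As(f)$ is non-cuspidal only if $f$ is Galois invariant, that is, $\lambda_f(\nu)=\lambda_f(\nu')$ for all $\nu$. It is then the isobaric sum of a character and a cusp form on $\GL_3$, so $\Lambda_f$ is entire in this case too.

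Regard $\kappa$ as a large real variable. Stirling's formula gives
\begin{align}
\label{2eq: G bound}
\kappa^j\partial_\kappa^jG_\kappa(u)&\ll\kappa^{2\mathrm{Re}(u)},&&-1/4\leqslant\mathrm{Re}(u)\leqslant A,\\
\label{2eq: G asymp}
G_\kappa(u)&=\kappa^{2u}G(u)(1+O(1/\kappa)),&&|u|\leqslant1/4,
\end{align}
where $G$ is holomorphic and $G(0)=1$.

\begin{lem}\label{lem: series}
For $\mathrm{Re}(s)>1$ we have
\[
L(s,\As(f)\times\phi)=L(2s,\Sym^2\phi)\sumn_\mu\sum_{n\in\BZ_+}\frac{\lambda_f(\mu^2n)\lambda_\phi(n)}{(N(\mu)^2n)^s}.
\]
\end{lem}

\begin{proof}
For $p\nmid d$, the Euler factors agree by \cite[Lemma D.1]{LQ}, which rests on an identity of Garrett \cite{Garrett}. Let $(p)=(\pi)^2$ be ramified, and let $a^{\pm1}$ be the Satake parameters of $f$ at $\pi$. Put $X=p^{-s}$, $\lambda_j=\lambda_\phi(p^j)$, and $U_j=a^{2j}+a^{2j-4}+\dots+a^{-2j}$. The Euler factor of $\As(f)$ has parameters $a^2,1,a^{-2}$, so the factor on the left is
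\[
(1-X^2)^{-1}(1-\lambda_1X+X^2)^{-1}\sum_{j\geqslant0}U_j\lambda_jX^j .
\]
On the right, $\lambda_f(p^j)=U_j+U_{j-1}$ gives
\[
\sum_{j\geqslant0}\big(\lambda_f(p^j)+\lambda_f(p^{j+1})X^2\big)\lambda_jX^j=(1+\lambda_1X+X^2)\sum_{j\geqslant0}U_j\lambda_jX^j .
\]
Finally, $L_p(2s,\Sym^2\phi)^{-1}=(1-X^2)(1-\lambda_1X+X^2)(1+\lambda_1X+X^2)$.
\end{proof}

\subsection{The Diagonal Euler Product}\label{sec: Z}

Replace the Satake parameters of $f$ at the primes of $\bfF$ by independent random variables with the Sato--Tate distribution. Then $\lambda_f(\nu)$ and $L_p(s,\As(f)\times\phi)$ become random variables $\lambda(\nu)$ and $L_p(s)$. The $\lambda(\nu)$ obey the Hecke relations, and $\BE[\lambda(\nu_1)\lambda(\nu_2)]=\mathbf 1_{(\nu_1)=(\nu_2)}$. With $\ell_p$ the part of $\ell$ above $p$, define
\[
Z_\ell(u,v)=\prod_p\BE\big[\lambda(\ell_p)L_p(1/2+u)L_p(1/2+v)\big],\qquad \mathrm{Re}(u),\mathrm{Re}(v)>1 .
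\]
Write $R(s)=\zeta(s)L(s,\Sym^2\phi)$.

\begin{lem}\label{lem: Z}
We have
\[
Z_\ell(u,v)=R(1+u+v)L(1+2u,\Sym^2\phi)L(1+2v,\Sym^2\phi)A_\ell(u,v),
\]
where $A_\ell(u,v)=A_\ell(v,u)$ is an Euler product that converges absolutely for $\mathrm{Re}(u)$, $\mathrm{Re}(v)>-1/20$. In this region $A_\ell(u,v)\ll\prod_{p|N(\ell)}p^{-1/4}$. Moreover $A_1(0,0)>0$.
\end{lem}

\begin{proof}
Since $1/2-7/64-1/20>0.34$, in this region
\begin{equation}\label{2eq: Lp}
L_p(1/2+u)=1+\lambda(p)\lambda_\phi(p)p^{-1/2-u}+b_pp^{-1-2u}+O(p^{-1.02}),
\end{equation}
and the two middle terms are $O(p^{-0.34})$ and $O(p^{-0.68})$. Here $\BE[\lambda(p)]=0$, $\BE[\lambda(p)^2]=1$, and $\BE[b_p]=\lambda_\phi(p^2)$ by Lemma \ref{lem: series}. Hence the local factor of $A_\ell$ is $1+O(p^{-1.02})$ if $p\nmid N(\ell)$. If $p\,|\,N(\ell)$ it is $O(p^{-0.34})$, because $\BE[\lambda(\ell_p)]=0$ and $\BE|\lambda(\ell_p)|\leqslant1$. Finally, $\BE[L_p(1/2)^2]>0$ for every $p$.
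\end{proof}

\section{Initial Reductions}

\subsection{Set-up}

Let $|\alpha|,|\beta|\leqslant3/\log K$. For $X>0$ define
\[
I_\alpha(X)=\frac1{2\pi i}\int_{(2)}\Lambda_f(u)X^u\frac{\exp((u-\alpha)^2)}{u-\alpha}\nd u .
\]
Moving the contour to $\mathrm{Re}(u)=-2$ and using \eqref{2eq: FE}, we get the approximate functional equation
\begin{equation}\label{3eq: AFE}
X^\alpha\Lambda_f(\alpha)=I_\alpha(X)+\epsilon_\phi I_{-\alpha}(1/X).
\end{equation}
By Lemma \ref{lem: series},
\begin{equation}\label{3eq: I}
I_\alpha(X)=\sumn_\mu\sum_n\frac{\lambda_f(\mu^2n)\lambda_\phi(n)}{N(\mu)\sqrt n}V_\alpha\Big(\frac\kappa K,\frac{nN(\mu)^2}{XK^2}\Big),
\end{equation}
where
\[
V_\alpha(t,y)=\frac1{2\pi i}\int_{(2)}G_{tK}(u)L(1+2u,\Sym^2\phi)(K^2y)^{-u}\frac{\exp((u-\alpha)^2)}{u-\alpha}\nd u .
\]
For $t\asymp1$, it follows from \eqref{2eq: G bound} that
\begin{equation}\label{3eq: V}
\partial_t^i(y\partial_y)^jV_\alpha(t,y)\ll y^{-\ve}(1+y)^{-A}.
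\end{equation}

\subsection{Application of the Petersson Formula}

Let $N(\ell)\leqslant K$ be a square, and put
\[
\cM_{\alpha,\beta}(X_1,X_2)=\langle\lambda_f(\ell)I_\alpha(X_1)I_\beta(X_2)\rangle .
\]
Expand the two factors by \eqref{3eq: I}, with variables $(\mu_1,m)$ and $(\mu_2,n)$. We merge $\lambda_f(\ell)$ with the first factor. For an ideal $\mathfrak a\,|\,\ell$, the integers $m$ with $\mathfrak a\,|\,\mu_1^2m$ are the multiples of some $g=g(\mathfrak a,\mu_1)$ dividing $N(\ell)$. The Hecke relations for $f$ and $\phi$ therefore give, for any rapidly decaying $V$,
\begin{align*}
\lambda_f(\ell)\sum_m&\frac{\lambda_f(\mu_1^2m)\lambda_\phi(m)}{\sqrt m}V(m)\\
&=\sum_{\mathfrak a|\ell}\sum_{j|g}\frac{\mu_\BZ(j)\lambda_\phi(g/j)}{\sqrt{gj}}\sum_m\frac{\lambda_f(\nu_1m)\lambda_\phi(m)}{\sqrt m}V(gjm).
\end{align*}
Here $\mu_\BZ$ is the M\"obius function, and $\nu_1=gj\ell\mu_1^2/\mathfrak a^2$ is an integral ideal of square norm. Put $\nu_2=\mu_2^2$ and apply \eqref{2eq: Petersson} to $\lambda_f(\nu_1m)\lambda_f(\nu_2n)$. This gives
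\[
\cM_{\alpha,\beta}(X_1,X_2)=\cD_{\alpha,\beta}(X_1,X_2)+\cP_{\alpha,\beta}(X_1,X_2).
\]
The diagonal part is the expectation in the model of \S\ref{sec: Z}, namely
\begin{equation}\label{3eq: D}
\cD_{\alpha,\beta}(X_1,X_2)=\int_{(2)}\!\int_{(2)}\cZ(u,v)X_1^uX_2^v\frac{\exp((u-\alpha)^2+(v-\beta)^2)}{(u-\alpha)(v-\beta)}\frac{\nd u\,\nd v}{(2\pi i)^2}.
\end{equation}

\subsection{Partition}

For a test function $W$ on $\BR_+^3$ and $\nu_1,\nu_2$ of square norm, define
\[
P(Y_1,Y_2)=\frac1{KY}\sum_{2\nmid\kappa}\sum_{m,n}W\Big(\frac\kappa K,\frac m{Y_1},\frac n{Y_2}\Big)\lambda_\phi(m)\lambda_\phi(n)\Delta_\kappa(\nu_1m,\nu_2n).
\]
Here and below,
\[
Y=\sqrt{Y_1Y_2},\qquad \cN=\sqrt{N(\nu_1\nu_2)}\in\BZ_+ .
\]
Use a smooth dyadic partition to localize the second arguments of $V_\alpha$ and $V_\beta$ near $y_1$ and $y_2$. By \eqref{3eq: V}, up to a negligible error,
\begin{equation}\label{3eq: pieces}
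\cP_{\alpha,\beta}(X_1,X_2)=\sumn_{\mu_1,\mu_2}\sum_{\mathfrak a|\ell}\sum_{j|g}\frac{\mu_\BZ(j)\lambda_\phi(g/j)}{N(\mu_1\mu_2)\sqrt{gj}}\sum_{y_1,y_2\leqslant K^\ve}P(Y_1,Y_2),
\end{equation}
with
\begin{equation}\label{3eq: Y}
Y_1=\frac{y_1X_1K^2}{gjN(\mu_1)^2},\qquad Y_2=\frac{y_2X_2K^2}{N(\mu_2)^2}.
\end{equation}
In each term, $W$ does not depend on $X_1$ or $X_2$. Only terms with $Y_1,Y_2\gg1$ are non-zero, and for these $\|W\|_J\ll K^\ve$, provided that $X_1,X_2\leqslant K$.

\subsection{Reductions}

The following proposition is the heart of the paper. Its proof occupies \S\S\ref{sec: Bessel}--\ref{sec: rho zero}.

\begin{proposition}\label{prop: main}
{\rm(1)} For $\cN,Y_1,Y_2\leqslant K^3$ we have
\[
P(Y_1,Y_2)\ll K^\ve\Big(1+\frac{\cN Y}{K^2}\Big)\Big(\frac1K+\frac{\sqrt\cN\,Y}{K^2}\Big).
\]

{\rm(2)} There is an absolute constant $0<\eta<1$ such that, whenever $\cN\leqslant K^\eta$ and $Y_1$, $Y_2$, $TY_1$, $Y_2/T$ all lie in $[K^{2-\eta},K^{2+\eta}]$, we have
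\[
P(Y_1,Y_2)=P(TY_1,Y_2/T)+O(K^{-\eta}).
\]
\end{proposition}

\begin{coro}\label{cor: main}
Let $T=K^{\eta/10}$ and $N(\ell)\leqslant T^{1/8}$. If $X_1,X_2\in[1/T,1]$ and $X_1X_2\leqslant1/T$, then
\begin{equation}\label{3eq: short}
\cP_{\alpha,\beta}(X_1,X_2)\ll T^{-1/5}.
\end{equation}
Moreover,
\begin{equation}\label{3eq: invariance}
\cP_{\alpha,\beta}(1,1)=\cP_{\alpha,\beta}(T,1/T)+O(T^{-1/5}).
\end{equation}
\end{coro}

\begin{proof}
Put $U=N(\mu_1\mu_2)$. Each value of $U$ occurs $O(U^\ve)$ times. In all cases $X_1X_2\leqslant1$, so $U\ll K^{2+\ve}$ in \eqref{3eq: pieces}. We have $gj\leqslant N(\ell)^2$ and
\[
\cN\leqslant gjU\sqrt{N(\ell)},\qquad Y=K^2\sqrt{y_1y_2X_1X_2}\big/\big(U\sqrt{gj}\big).
\]
By Proposition \ref{prop: main}\,(1), each term of \eqref{3eq: pieces} is therefore
\[
\ll\frac{K^\ve N(\ell)^2}U\bigg(\frac1K+\sqrt{\frac{y_1y_2X_1X_2}U}\bigg).
\]
Summing this proves \eqref{3eq: short}. It also shows that the terms with $U>T$ or $y_1y_2<1/T$ contribute $O(T^{-1/5})$ to either side of \eqref{3eq: invariance}. In the remaining terms, $\cN\leqslant T^2$ and $T^{-5}\leqslant Y_i/K^2\leqslant T^2$ on both sides. In view of \eqref{3eq: Y}, Proposition \ref{prop: main}\,(2) matches these terms in pairs, with total error $O(K^{\ve-\eta})$.
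\end{proof}

\section{Sums of Bessel Products}\label{sec: Bessel}

For a test function $h$, write $h(u)=\int\hat h(t)\exp(itu)\nd t$. For $x,y>0$ put
\begin{gather*}
B(x,y)=\sum_{2\nmid\kappa}h(\kappa/K)J_\kappa(x)J_\kappa(y),\\
B_\pm(x,y)=\int_{-\infty}^\infty\hat h(t)J_0\big(\sqrt{z_\pm(t)}\big)\nd t,\qquad z_\pm(t)=x^2+y^2\pm2xy\cos(t/K).
\end{gather*}
The identity in the next lemma is \cite[Lemma 4.1]{LQ}.

\begin{lem}\label{lem: B}
We have $2B=B_--B_+$. If $xy\leqslant K^{10}$ and $|x\pm y|\gg K^{\ve-2}xy$, then $B_\pm(x,y)$ is negligible.
\end{lem}

\begin{proof}
For the identity, integrate \eqref{2eq: Neumann} against $\hat h(t)$, with $\theta=t/K$ and with $\theta=\pi+t/K$.

Since $h$ vanishes near $0$, for every $j$ the function $\hat h$ is the $j$-th derivative of a Schwartz function. So it suffices to bound $\partial_t^jE(z_\pm(t))$, where $E(z)=J_0(\sqrt z)$. We have
\[
|E^{(n)}(z)|=2^{-n}z^{-n/2}|J_n(\sqrt z)|\leqslant\min\{1,z^{-n/2}\}.
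\]
In particular, the range $|t|>K$ is negligible. For $|t|\leqslant K$ we have $\sqrt{z_\pm}\gg|x\pm y|$, while $z_\pm^{(1)}\ll xy|t|/K^2$ and $z_\pm^{(n)}\ll xy/K^n$ for $n\geqslant2$. Thus $z_\pm^{(n)}/\sqrt{z_\pm}\ll(1+|t|)K^{-\ve n/2}$ for all $n\geqslant1$. Fa\`a di Bruno's formula gives $\partial_t^jE(z_\pm(t))\ll(1+|t|)^jK^{-\ve j/2}$, and we take $j$ large.
\end{proof}

The next lemma allows us to use Wilton's bound however fast $J_0$ oscillates.

\begin{lem}\label{lem: bilinear}
Let $a_m$ and $b_n$ be supported on the integers in $[1,X]$, with $X\geqslant2$. Suppose that $|\sum a_me(m\theta)|\leqslant1$ and $|\sum b_ne(n\theta)|\leqslant1$ for all $\theta\in\BR$. Then, uniformly in $\varpi\geqslant0$,
\[
\sum_{m,n}a_mb_nJ_0(2\varpi\sqrt{mn})\ll\log X .
\]
\end{lem}

\begin{proof}
Note that $|a_m|,|b_n|\leqslant1$. If $\varpi\leqslant X^{-3}$, the kernel is $1+O(X^{-4})$ and we are done. Otherwise use \eqref{2eq: Mehler} with $x=\varpi m$ and $y=\varpi n$. For $r\geqslant X^5$, the derivative of the phase is monotone and at least $\varpi/2$, so this part of the integral is $O(X^{-2})$. The same holds for $r\leqslant X^{-5}$, by symmetry. For each remaining $r$, write the sine as a combination of two exponentials. The sums over $m$ and $n$ then separate, and each is at most $1$ in modulus.
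\end{proof}

\section{Estimates for $P(Y_1,Y_2)$}\label{sec: P}

Expanding $W$ in a Fourier series, we may assume that
\[
W(t,z_1,z_2)=h(t)w_1(z_1)w_2(z_2).
\]
By \S\ref{sec: basic}, we may choose totally positive generators such that
\[
\nu_1\nu_2=b\xi^2,\qquad b\in\BZ_+,\quad\xi\in\SO^+,\quad\xi\asymp\xi' .
\]
Thus $\cN=bN(\xi)$. We always write $q=|N(c)|$. Then
\begin{gather}
\notag P(Y_1,Y_2)=\frac{4\pi^2}{K\sqrt d}\sum_{c\in\SO,\ c>0}P_c,\\
\label{5eq: Pc}
P_c=\frac1{qY}\sum_{m,n}\lambda_\phi(m)\lambda_\phi(n)w_1\Big(\frac m{Y_1}\Big)w_2\Big(\frac n{Y_2}\Big)S_\bfF(\nu_1m,\nu_2n;c)B(x,y),
\end{gather}
where
\[
x=\frac{4\pi\xi\sqrt{bmn}}{c\sqrt d},\qquad y=\frac{4\pi\xi'\sqrt{bmn}}{|c'|\sqrt d}.
\]
The Kloosterman sum consists of at most $q$ terms of the form $e(m\theta_1+n\theta_2)$, and $z_\pm(t)$ is proportional to $mn$. Hence \eqref{2eq: Wilton} and Lemmas \ref{lem: B} and \ref{lem: bilinear} give
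\begin{equation}\label{5eq: trivial}
P_c\ll K^\ve\qquad\text{for every }c .
\end{equation}

\subsection{Counting Lattice Points}

Introduce the coordinates
\[
\rho=\xi|c'|-\xi'c,\qquad \tau=\xi|c'|+\xi'c .
\]
The pair $(\rho,\tau)$ lies in $\sqrt d\,\BZ\times\BZ$ if $c'>0$, and in $\BZ\times\sqrt d\,\BZ$ if $c'<0$. We have
\begin{equation}\label{5eq: rho}
\rho^2=\Tr(\xi^2c'^2)-2N(\xi)q\in\BZ,\qquad \tau^2=\rho^2+4N(\xi)q .
\end{equation}
Moreover $x\asymp\sqrt\cN Y/c$, $y\asymp\sqrt\cN Y/|c'|$, and $|x-y|/xy\gg|\rho|/\cN Y$. By \eqref{2eq: J bounds} and Lemma \ref{lem: B}, we may restrict $c$, with negligible error, to the set
\[
\cC=\big\{c\in\SO:\ 0<c,|c'|\leqslant K^{\ve-1}\sqrt\cN Y,\ \ |\rho|\leqslant K^{\ve-2}\cN Y\big\}.
\]
By a \emph{line} we mean the set of $c\in\cC$ with a given value of $\rho$ and a given sign of $c'$. There are $O(1+K^{\ve-2}\cN Y)$ lines. Each consists of collinear lattice points, so it has $O(1+K^{\ve-1}\sqrt\cN Y)$ elements. Together with \eqref{5eq: trivial}, this proves Proposition \ref{prop: main}\,(1).

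\subsection{Removal of Irregular Moduli}

From here to the end of \S\ref{sec: rho zero}, assume that $\cN\leqslant K^\eta$ and $Y_1,Y_2\in[K^{2-\eta},K^{2+\eta}]$, where $\eta$ is small and $\ve$ is much smaller. We write $A\lc B$ if $A\ll K^{C\eta}B$ for an absolute constant $C$, independent of $\eta$. A quantity is called \emph{invariant} if it depends on $Y_1$ and $Y_2$ only through $Y$. The set $\cC$ is invariant. We must show that $P(Y_1,Y_2)$ is invariant up to $O(K^{-\eta})$.

On $\cC$ we have $|\rho|\leqslant K^{3\eta}$, $\tau\ll K^{1+3\eta}$, and $q\leqslant K^{2+5\eta}$. By \eqref{5eq: rho}, a point on a given line is determined by $\tau$, and also by $q$. For a given line put
\[
\mathfrak b=2d\cN\rho^2\quad\text{if }\rho\neq0,\qquad \mathfrak b=2d\cN\quad\text{if }\rho=0,
\]
and factor $q=q_0q_1$, with $q_0\,|\,\mathfrak b^\infty$ and $(q_1,\mathfrak b)=1$. Correspondingly $c=c_0c_1$, with $|N(c_i)|=q_i$. Let $Q=K^{10\eta}$, and call $c$ \emph{regular} if
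\[
q\geqslant K^2/Q^2,\qquad q_0\leqslant Q^2 .
\]

\begin{lem}\label{lem: irregular}
The number of irregular $c\in\cC$ is $O(K^{1-3\eta})$.
\end{lem}

\begin{proof}
There are $O(K^{3\eta})$ lines, so it suffices to prove the bound $O(K^{1+4\eta}/Q)$ on each. If $q<K^2/Q^2$, then $\tau\ll K^{1+\eta}/Q$ by \eqref{5eq: rho}, which is acceptable.

By Rankin's trick, $q_0$ takes $O(K^\ve)$ values on a line. Fix a value $q_0>Q^2$. Put $(j,a)=(\tau,\rho^2)$ if $c'>0$, and $(j,a)=(\sqrt d\,\tau,d\rho^2)$ if $c'<0$. Then $j\ll K^{1+3\eta}$ is a positive integer, and $j^2\equiv a\pmod{q_0}$. If $\rho\neq0$, this confines $j$ to $O(q_0^\ve\sqrt a)$ classes modulo $q_0$, leaving $O(K^{3\eta+\ve}(1+K^{1+3\eta}/Q^2))$ values. If $\rho=0$, it forces $j$ to be a multiple of a fixed integer that is at least $\sqrt{q_0}>Q$, leaving $O(K^{1+3\eta}/Q)$ values.
\end{proof}

By \eqref{5eq: trivial}, the irregular moduli contribute $O(K^{-\eta})$ to $P(Y_1,Y_2)$.

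\subsection{Separation of Variables}

For regular $c$ we have $xy\lc K^2$ and $|x-y|\lc1$. Thus $B_+$ is negligible by Lemma \ref{lem: B}, and $z_-(t)\lc1+t^2$. It follows that, up to a negligible error, $B(x,y)=\Phi_c(mn/Y^2)$ for an invariant function $\Phi_c$. By \eqref{2eq: J bounds}, $\Phi_c^{(j)}(z)\ll\varOmega^j$ for $z\asymp1$, with some $\varOmega\lc1$.

Multiply $\Phi_c$ by a fixed cut-off and apply Mellin inversion. Up to a negligible error, \eqref{5eq: Pc} becomes
\[
P_c=\int_{|t|\leqslant\varOmega K^\eta}\widetilde\Phi_c(t)\,\cS(c)\,\nd t,
\]
where $\widetilde\Phi_c(t)\ll1$ is invariant and, with $v_j(z)=w_j(z)z^{it}$,
\begin{equation}\label{5eq: S}
\cS(c)=\frac1{qY}\sum_{m,n}\lambda_\phi(m)\lambda_\phi(n)v_1\Big(\frac m{Y_1}\Big)v_2\Big(\frac n{Y_2}\Big)S_\bfF(\nu_1m,\nu_2n;c).
\end{equation}

\begin{lem}\label{lem: line}
Fix a line and $|t|\lc1$. There are invariant numbers $M(c)$ such that
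\[
\sum_c|\cS(c)-M(c)|\lc K^{1/2},
\]
the sum being over the regular points of the line.
\end{lem}

Granting this lemma, the regular moduli contribute an invariant quantity plus $O(K^{C\eta-1/2})$ to $P(Y_1,Y_2)$. This proves Proposition \ref{prop: main}\,(2) once $\eta$ is small enough. We prove Lemma \ref{lem: line} in the next two sections.

\section{Estimates for $\cS(c)$: the Case $\rho\neq0$}

\subsection{Descent to Rational Kloosterman Sums}

\begin{lem}\label{lem: descent}
Let $\rho\neq0$. There is a list of at most $q_0$ pairs of integers $(a_1,a_2)$, independent of $m$ and $n$, such that
\[
S_\bfF(\nu_1m,\nu_2n;c)=\sum_{(a_1,a_2)}e\Big(\frac{a_1m+a_2n}{q_0}\Big)\cdot S\big(m,\,b\rho^2\overline{dq_0^2}\,n;\,q_1\big).
\]
\end{lem}

\begin{proof}
The left side is $\sum_\gamma e((A_1m+A_2n)/q)$, with the integers
\[
A_1=\pm\Tr(\nu_1\gamma c'/\sqrt d),\qquad A_2=\pm\Tr(\nu_2\bar\gamma c'/\sqrt d),
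\]
where the sign is that of $c'$. Since $\gamma\bar\gamma\equiv1\pmod c$, we find from \eqref{5eq: rho} that
\begin{equation}\label{6eq: congruence}
\begin{split}
dA_1A_2&=(\nu_1\gamma c'-\nu_1'\gamma'c)(\nu_2\bar\gamma c'-\nu_2'\bar\gamma'c)\\
&\equiv\Tr(\nu_1\nu_2c'^2)\equiv b\rho^2\pmod q .
\end{split}
\end{equation}
For $i=0,1$, the residues of $A_1$ and $A_2$ modulo $q_i$ depend only on $\gamma$ modulo $c_i$. The sum therefore factors, and the factor modulo $q_0$ has the stated shape.

By \eqref{6eq: congruence}, $A_1$ is a unit modulo $q_1$ whenever $\gamma$ is a unit modulo $c_1$. Now $\gamma\mapsto A_1$ is an additive homomorphism $\SO/c_1\to\BZ/q_1$ between groups of the same order, and its image contains a generator. So it is a bijection. In particular $\SO/c_1$ is cyclic and has $\varphi(q_1)$ units, which are mapped onto the units modulo $q_1$. The factor modulo $q_1$ is thus the sum of $e(\bar q_0(A_1m+b\rho^2\overline{dA_1}n)/q_1)$ over all units $A_1$, as claimed.
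\end{proof}

\subsection{Application of the Vorono\"i Formula}

Insert Lemma \ref{lem: descent} into \eqref{5eq: S}, and write $a_1/q_0=a_0/s$ in lowest terms. Open the Kloosterman sum modulo $q_1$ and apply \eqref{2eq: Voronoi} to the $m$-sum, with modulus $sq_1$. By \eqref{2eq: inverse}, the sum modulo $q_1$ becomes a Ramanujan sum. Thus $\cS(c)$ is a sum of at most $q_0$ expressions
\begin{equation}\label{6eq: dual}
\begin{split}
\frac{Y_1}{qYsq_1}\sum_{n\geqslant1}\sum_{r\neq0}&\lambda_\phi(n)\lambda_\phi(|r|)e(r\theta_1+n\theta_2)\\
&\cdot v_2\Big(\frac n{Y_2}\Big)\check v_1\Big(\frac{rY_1}{s^2q_1^2}\Big)S(l_1n-l_2r,0;q_1),
\end{split}
\end{equation}
where
\[
l_1=b\rho^2s^2,\qquad l_2=dq_0^2,\qquad \theta_1=-\overline{a_0q_1^2}/s,\qquad\theta_2=a_2/q_0 .
\]
None of these data depends on $Y_1$ or $Y_2$. We have $0<l_1,l_2\lc1$ and $\theta_1,\theta_2\in q_0^{-1}\BZ/\BZ$, so the quadruple $(l_1,l_2,\theta_1,\theta_2)$ takes $\lc1$ values on the regular points of the line. The factor in front of \eqref{6eq: dual} is $\lc K^{-4}$. We split the sum according to the shift $l=l_1n-l_2r$.

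\subsection{Non-zero Shifts}

Remove $\check v_1$ by partial summation in $r$, using \eqref{2eq: Hankel}, and recall that $|S(l,0;q_1)|\leqslant(l,q)$. The contribution of $l\neq0$, summed in absolute value over the regular points $c$ of the line, is then
\begin{equation}\label{6eq: nonzero}
\lc K^{-4}\max\sum_{0<|l|\leqslant L}|\varSigma(l)|\sum_c(l,q),
\end{equation}
up to a negligible error. Here $L\lc K^2$,
\[
\varSigma(l)=\sum_{\substack{l_1n\mp l_2r=l\\1\leqslant r\leqslant X}}\lambda_\phi(n)\lambda_\phi(r)e(\pm r\theta_1+n\theta_2)v_2\Big(\frac n{Y_2}\Big),
\]
and the maximum is over the sign, the quadruple, and $1\leqslant X\lc K^2$.

The generating function $\sum_l\varSigma(l)e(l\theta)$ is a product of two additively twisted sums of $\lambda_\phi$. It is $\lc K^2$ by \eqref{2eq: Wilton}, so Parseval's identity gives
\[
\sum_l|\varSigma(l)|^2\lc K^4 .
\]
The line has $\lc K$ points, and their values of $q$ are distinct integers not exceeding $K^{2+5\eta}$. Letting $q$ and $\tilde q$ run over these values, we get
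\[
\sum_{0<|l|\leqslant L}\Big(\sum_q(l,q)\Big)^2\leqslant\sum_{q,\tilde q}\sum_{g|q}\sum_{\tilde g|\tilde q}g\tilde g\frac{2L}{[g,\tilde g]}\ll K^\ve L\sum_q\sum_{j\leqslant K^{2+5\eta}}(q,j)\lc K^5 .
\]
By Cauchy's inequality, \eqref{6eq: nonzero} is $\lc K^{-4}\cdot K^2\cdot K^{5/2}=K^{1/2}$.

\subsection{The Zero Shift}

Put $l_i^*=l_i/(l_1,l_2)$. The terms with $l=0$ are those with $n=l_2^*j$ and $r=l_1^*j$, for $j\in\BZ_+$. Their contribution to \eqref{6eq: dual} is
\[
\frac{Y_1\varphi(q_1)}{qYsq_1}\sum_{j\geqslant1}\lambda_\phi(l_1^*j)\lambda_\phi(l_2^*j)e\big(j(l_1^*\theta_1+l_2^*\theta_2)\big)V\Big(\frac{l_2^*j}{Y_2}\Big),
\]
where
\[
V(z)=v_2(z)\,\check v_1\Big(\frac{l_1Y^2z}{l_2s^2q_1^2}\Big).
\]
The function $V$ is invariant, and $\|V\|_4\lc1$ by \eqref{2eq: Hankel}. By Lemma \ref{lem: RS}, the $j$-sum equals $Y_2$ times an invariant number, with an error $\lc K^{3/2}$. Since $Y_1Y_2=Y^2$, the resulting main term is invariant. We define $M(c)$ to be its sum over the pairs $(a_1,a_2)$. The error is $\lc K^{-1/2}$ for each $c$, and hence $\lc K^{1/2}$ on the line. This proves Lemma \ref{lem: line} for $\rho\neq0$.

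\section{Estimates for $\cS(c)$: the Case $\rho=0$}\label{sec: rho zero}

We show that $\cS(c)\lc K^{-1/2}$ for each regular $c$ with $\rho=0$. Then Lemma \ref{lem: line} holds with $M(c)=0$.

Now $c$ is an integer multiple of a generator of $\SO\cap\BQ\xi$ or of $\SO\cap\BQ\sqrt d\,\xi$. This generator divides $\sqrt d\,\xi$, so its norm divides $d\cN$. We may therefore take $c_1$ to be an odd positive integer, and then $c_1=\sqrt{q_1}=K^{1+O(\eta)}$. The number $\nu_1\nu_2/c_0^2=b(\xi/c_0)^2$ is rational and prime to $c_1$; let $w$ be its residue modulo $c_1$.

By twisted multiplicativity, $S_\bfF(\nu_1m,\nu_2n;c)$ is the product of $S_\bfF(m,wn;c_1)$ and a sum of at most $q_0$ terms $e((a_1m+a_2n)/q_0)$. Writing $\gamma=(u+j\sqrt d)/2$ modulo $c_1$, we have
\[
S_\bfF(m,wn;c_1)=\sum_{j\,(\mathrm{mod}\,c_1)}\ \sumb_{u\,(\mathrm{mod}\,c_1)}e\bigg(\frac{jm-4wj\overline{(u^2-dj^2)}n}{c_1}\bigg),
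\]
where $\flat$ stands for the condition $(u^2-dj^2,c_1)=1$. The $m$-sum in \eqref{5eq: S} does not involve $u$, and it is $\lc K$ by \eqref{2eq: Wilton}. Hence $\cS(c)\lc K^{-2}\max|\varXi|$, where the maximum is over $j$ and $a_2$, and
\[
\varXi=\sumb_{u\,(\mathrm{mod}\,c_1)}\sum_n\lambda_\phi(n)e\bigg(\frac{a_0n}s+\frac{a\overline{(u^2-dj^2)}n}{c_2}\bigg)v_2\Big(\frac n{Y_2}\Big).
\]
Here $a_0/s=a_2/q_0$ and $a/c_2=-4wj/c_1$ are in lowest terms. By \eqref{2eq: Voronoi} and \eqref{2eq: inverse},
\[
|\varXi|\leqslant\frac{Y_2}{sc_2}\sum_{r\neq0}\Big|\lambda_\phi(|r|)\check v_2\Big(\frac{rY_2}{s^2c_2^2}\Big)\Big|\cdot\bigg|\sumb_{u\,(\mathrm{mod}\,c_1)}e\Big(-\frac{r\overline{as^2}u^2}{c_2}\Big)\bigg| .
\]
By \eqref{2eq: Hankel}, only the terms with $|r|\lc c_2^2/K^2$ matter. For these we have $|r|\lc1$ and $c_1/c_2\lc1$. The phase in the last sum is then $gu^2/c_1$, with $(g,c_1)\leqslant|r|c_1/c_2\lc1$.

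Remove the condition $\flat$ by M\"obius inversion. This leaves $O(K^\ve)$ sums, in each of which $u$ lies in one residue class modulo a square-free divisor of $c_1$. Such a sum is an average of complete quadratic Gauss sums modulo $c_1$ with leading coefficient $g$. It is therefore at most $\sqrt{c_1\cdot(g,c_1)}\lc K^{1/2}$ in modulus. We conclude that $\varXi\lc K^{3/2}$, as required. The proof of Proposition \ref{prop: main} is complete.

\section{Proof of Theorem \ref{thm: twisted}}

Put $T=K^{\eta/10}$, $\sigma=1/50$, and $\delta_0=\eta/500$, so that $K^{\delta_0}=T^\sigma$. In this section $\approx$ means equality up to $O(T^{-\sigma})$.

By Lemma \ref{lem: Z} and \eqref{2eq: G bound}, the function $(u+v)\cZ(u,v)$ is symmetric and holomorphic for $\mathrm{Re}(u),\mathrm{Re}(v)>-1/20$. In vertical strips it is bounded by $K^{2\mathrm{Re}(u+v)}$ times a polynomial in $|u|$ and $|v|$. Let $\cR(u)$ be its value at $v=-u$. By symmetry,
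\[
\cR(-u)=\cR(u).
\]
It follows that the main term in Theorem \ref{thm: twisted} has no pole on $\alpha=\pm\beta$. By the maximum principle, we may therefore assume that $|\alpha|=2/\log K$ and $|\beta|=3/\log K$.

\subsection{The Diagonal Terms}

Let $X_1,X_2\in[1/T,T]$. In \eqref{3eq: D}, move the contours to $\mathrm{Re}(u)=\sigma$ and then to $\mathrm{Re}(v)=-2\sigma$. We cross poles at $v=\beta$ and $v=-u$. In the residue at $v=\beta$, move on to $\mathrm{Re}(u)=-2\sigma$, crossing poles at $u=\alpha$ and $u=-\beta$. The integrals on the lines with real part $-2\sigma$ are $O(K^{-\sigma})$. Hence
\begin{equation}\label{8eq: D}
\cD_{\alpha,\beta}(X_1,X_2)\approx X_1^\alpha X_2^\beta\cZ(\alpha,\beta)+\cF_{\alpha,\beta}(X_1/X_2),
\end{equation}
where, with $r(\alpha,\beta)=\cR(\alpha)\exp((\alpha+\beta)^2)/(\alpha+\beta)$,
\[
\cF_{\alpha,\beta}(X)=-X^{-\beta}r(\beta,\alpha)-\int_{(\sigma)}\cR(u)X^u\frac{\exp((u-\alpha)^2+(u+\beta)^2)}{(u-\alpha)(u+\beta)}\frac{\nd u}{2\pi i}.
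\]
If this contour is moved to $\mathrm{Re}(u)=-\sigma$, the residue at $u=-\beta$ cancels the first term. Therefore
\begin{equation}\label{8eq: F}
\cF_{\alpha,\beta}(X)\approx-X^\alpha r(\alpha,\beta),\qquad X\geqslant T .
\end{equation}

\subsection{The Off-diagonal Main Term}

Compare \eqref{3eq: AFE} at $X=T$ and at $X=1$:
\[
I_\alpha(T)=T^\alpha I_\alpha(1)+\epsilon_\phi T^\alpha I_{-\alpha}(1)-\epsilon_\phi I_{-\alpha}(1/T).
\]
Multiply by $\lambda_f(\ell)I_\beta(1/T)$ and take the average. The bound \eqref{3eq: short} applies to all three terms on the right, so
\begin{align*}
\cP_{\alpha,\beta}(T,1/T)\approx{}&\big\{T^\alpha\cD_{\alpha,\beta}(1,1/T)-\cD_{\alpha,\beta}(T,1/T)\big\}\\
&+\epsilon_\phi\big\{T^\alpha\cD_{-\alpha,\beta}(1,1/T)-\cD_{-\alpha,\beta}(1/T,1/T)\big\}.
\end{align*}
By \eqref{8eq: D} and \eqref{8eq: F}, the first brace is $\approx0$ and the second is $\approx-r(-\alpha,\beta)-\cF_{-\alpha,\beta}(1)$. In view of \eqref{3eq: invariance}, this evaluates $\cP_{\alpha,\beta}(1,1)$. Adding the diagonal, we obtain
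\begin{equation}\label{8eq: M}
\cM_{\alpha,\beta}(1,1)\approx\cZ(\alpha,\beta)+\big\{\cF_{\alpha,\beta}(1)-\epsilon_\phi\cF_{-\alpha,\beta}(1)\big\}-\epsilon_\phi r(-\alpha,\beta).
\end{equation}

\subsection{Conclusion}

By \eqref{3eq: AFE} with $X=1$,
\[
\langle\lambda_f(\ell)\Lambda_f(\alpha)\Lambda_f(\beta)\rangle=\big(\cM_{\alpha,\beta}+\epsilon_\phi\cM_{-\alpha,\beta}+\epsilon_\phi\cM_{\alpha,-\beta}+\cM_{-\alpha,-\beta}\big)(1,1).
\]
Insert \eqref{8eq: M}. The brace there is multiplied by $-\epsilon_\phi$ when $\alpha$ changes sign, so the four braces cancel. The terms involving $r$ cancel too, because $r(-\alpha,-\beta)=-r(\alpha,\beta)$. Only the four terms $\cZ(\pm\alpha,\pm\beta)$ remain, and Theorem \ref{thm: twisted} follows.

\section{Proof of Theorem \ref{thm: moment}}

We extract the coefficient of $(\alpha\beta)^\iota$ in Theorem \ref{thm: twisted} by Cauchy's formula on the torus
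\begin{equation}\label{9eq: torus}
|\alpha|=1/\log K,\qquad|\beta|=2/\log K .
\end{equation}

Take $\ell=1$. The function $\Theta(u,v)=(u+v)G(u)G(v)Z_1(u,v)$ is symmetric and holomorphic near the origin, and
\[
\Theta(0,0)=L(1,\Sym^2\phi)^3A_1(0,0)>0 .
\]
By \eqref{2eq: G asymp}, we may replace $G_\kappa(u)G_\kappa(v)Z_1(u,v)$ by $\kappa^{2u+2v}\Theta(u,v)/(u+v)$ in \eqref{1eq: cZ}. Taylor expansion then gives
\[
\big\langle\Lambda_f^{(\iota)}(0)^2\big\rangle=\frac1K\sum_{2\nmid\kappa}h(\kappa/K)P_0(\log\kappa)+O\big(\|h\|_JK^{\ve-\delta_0}\big),
\]
where $P_0$ is a polynomial of degree $2\iota+1$. Its leading coefficient is $8\Theta(0,0)$ if $\iota=0$, and $32\Theta(0,0)/3$ if $\iota=1$.

Let $h(t)$ be a smooth majorant or minorant of $t^2\mathbf 1_{(1,2]}(t)$, differing from it only within $K^{-\delta_0/(J+1)}$ of the endpoints. Since $\Lambda_f^{(\iota)}(0)^2\geqslant0$, this evaluates the sum over $K<\kappa\leqslant2K$ with error $O(K^{3-\delta_0/(J+1)+\ve})$. Summing over dyadic intervals gives \eqref{1eq: moment}.

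It remains to bound the contribution of the non-cuspidal lifts. Let $X=K^{\delta_0/5}$, and let $\mathcal A(f)$ be the mean of $\lambda_f(p)-\lambda_f(\pi^2)$ over the split primes $p=\pi\pi'$ in $(X,2X]$, with one $\pi$ chosen for each $p$. If $\As(f)$ is not cuspidal, then $\lambda_f(p)=\lambda_f(\pi)^2$, so $\mathcal A(f)=1$. By the Hecke relations,
\[
\mathcal A(f)^2=\sum_\ell x_\ell\lambda_f(\ell),\qquad\sum_\ell|x_\ell|\ll1,\qquad x_1\ll X^{\ve-1}.
\]
Every $\ell\neq1$ here has a square norm that is $O(X^4)$ and has a prime factor larger than $X$. Theorem \ref{thm: twisted} and Lemma \ref{lem: Z} give $\langle\mathcal A(f)^2\Lambda_f^{(\iota)}(0)^2\rangle\ll K^\ve X^{-1/4}$ for fixed $h$. By positivity, the non-cuspidal lifts are absorbed in the error term of \eqref{1eq: moment}.

\section{Proof of Theorem \ref{thm: nonvanishing}}

\subsection{The First Moment}

For the first moment no average over $k$ is needed.

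\begin{lem}\label{lem: first}
There is an absolute constant $\delta_1>0$ such that, for $\kappa\asymp K$, $|\alpha|\leqslant1/\log K$, and any positive integer $l\leqslant K^{\delta_1}$ prime to $d$,
\[
\frac1{\kappa^2}\sum_{f\in H_k}\omega_f\lambda_f(l)I_\alpha(1)=G_\kappa(\alpha)L(1+2\alpha,\Sym^2\phi)\frac{\lambda_\phi(l)}{l^{1/2+\alpha}}+O(K^{-1/4}).
\]
\end{lem}

\begin{proof}
Apply \eqref{2eq: Petersson} to \eqref{3eq: I}. The only diagonal term has $\mu=1$ and $n=l$. It gives the main term when the contour in $V_\alpha$ is moved to $\mathrm{Re}(u)=-1/4$.

In the off-diagonal terms, choose $\mu\asymp\mu'$ and localize $n$ smoothly near $X\leqslant K^{2+\ve}/N(\mu)^2$. By \eqref{2eq: J bounds}, we may assume that $c,|c'|\ll\sqrt{N(\mu)lX}/K$. Since $c|c'|\geqslant1$, this forces $N(\mu)$, $c$, $|c'|$, and $X/K^2$ all to be of size $K^{O(\delta_1)}$. After opening the Kloosterman sums, we are left with $K^{O(\delta_1)}$ sums of the form
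\[
\frac1{\sqrt X}\sum_n\lambda_\phi(n)e\Big(\frac{an}s\Big)w\Big(\frac nX\Big),\qquad w(z)=w_0(z)J_\kappa(x_0\sqrt z)J_\kappa(y_0\sqrt z).
\]
Here $w_0$ is a test function, $s\leqslant K^{O(\delta_1)}$, and $x_0,y_0\leqslant K^{1+O(\delta_1)}$. By \eqref{2eq: J bounds}, the estimate \eqref{2eq: Hankel} holds with $\varOmega=K^{1+O(\delta_1)}$, and Cauchy's inequality gives $\int|w|\ll K^{\ve-1}$. So the dual sum in \eqref{2eq: Voronoi} has effective length $K^{O(\delta_1)}$, and the bound for $\mathcal J_\phi$ gives $\check w(rX/s^2)\ll K^{-3/2+O(\delta_1)}$. The total is $O(K^{-1/2+O(\delta_1)})$.
\end{proof}

\subsection{The Mollifier}

Put $z=K^{\min\{\delta_0,\delta_1\}/8}$. Fix $p_0\geqslant d$ such that $\lambda_\phi(p)^2<p$ for all $p>p_0$. Fix a real $F\in C_c^\infty(-1,1)$ with $F(0)=0$ and $F'(0)=-1$. Define
\[
M(f)=\sum_{p|m\,\Rightarrow\,p>p_0}\frac{\mu_\BZ(m)\lambda_f(m)\lambda_\phi(m)}{\sqrt m}F\Big(\frac{\log m}{\log z}\Big).
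\]
We treat the cut-off as Green and Tao treat sieve weights in \cite[Appendix D]{GT}. Namely,
\[
F\Big(\frac{\log m}{\log z}\Big)=\int\widetilde F(t)m^{-s}\nd t,\qquad s=\frac{1+it}{\log z},
\]
for a Schwartz function $\widetilde F$ with $\int\widetilde F(t)\nd t=0$ and $\int\widetilde F(t)(1+it)\nd t=1$.

Let $|u|\leqslant2/\log K$, so that $\mathrm{Re}(u+s)\asymp1/\log K$. The function $R$ has a simple pole at $1$, and $\log R$ has non-negative Dirichlet coefficients. Hence $1/R(1+u+s)$ is $O(|u+s|)$ for small $|u+s|$, and is always $O(\log K)$. In all cases,
\begin{equation}\label{10eq: 1/R}
1/R(1+u+s)\ll(1+|t|)^2/\log K .
\end{equation}
Multiplying by an absolutely convergent Euler product, we find in the same way that, for some $C_0>0$,
\[
\prod_{p>p_0}\Big(1-\frac{\lambda_\phi(p)^2}{p^{1+u+s}}\Big)=C_0(u+s)+O\bigg(\frac{(1+|t|)^3}{\log^2K}\bigg).
\]
Integrate this against $\widetilde F$. By Lemma \ref{lem: first}, \eqref{2eq: G asymp}, and \eqref{3eq: AFE}, we get for $|\alpha|\leqslant1/\log K$
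\[
\frac1{\kappa^2}\sum_{f\in H_k}\omega_f\Lambda_f(\alpha)M(f)=C_0L(1,\Sym^2\phi)\frac{K^{2\alpha}+\epsilon_\phi K^{-2\alpha}}{\log z}+O\Big(\frac1{\log^2K}\Big).
\]
Cauchy's formula now shows that, for every even $k\asymp K$,
\begin{equation}\label{10eq: first}
\sum_{f\in H_k}\omega_f\Lambda_f^{(\iota)}(0)M(f)\gg K^2(\log K)^{\iota-1}.
\end{equation}

\subsection{The Mollified Second Moment}

By the Hecke relations, $M(f)^2=\sum x_\ell\lambda_f(\ell)$, where every $N(\ell)$ is a square not exceeding $z^4$, and $\sum|x_\ell|\ll z^2$. So Theorem \ref{thm: twisted} applies. For $(u,v)$ on the torus \eqref{9eq: torus}, we have
\[
\sum_\ell x_\ell A_\ell(u,v)=\iint\widetilde F(t_1)\widetilde F(t_2)\prod_pE_p\,\nd t_1\nd t_2 .
\]
Here $E_p$ is the local factor of $A_1(u,v)$, except that for $p>p_0$ the product $\prod_{j=1,2}(1-\lambda(p)\lambda_\phi(p)p^{-1/2-s_j})$ is inserted in the expectation. By \eqref{2eq: Lp},
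\[
E_p=1+\frac{\lambda_\phi(p)^2}p\Big(p^{-s_1-s_2}-\sum_{j=1,2}\big(p^{-u-s_j}+p^{-v-s_j}\big)\Big)+O(p^{-1.02}).
\]
Since $u+s_j$ and $v+s_j$ have positive real parts, the same expansion shows that the underlying series converges absolutely, which justifies the interchange of sum and integrals. By \eqref{10eq: 1/R},
\[
\prod_pE_p\ll\bigg|\frac{R(1+s_1+s_2)}{\prod_jR(1+u+s_j)R(1+v+s_j)}\bigg|\ll\frac{(1+|t_1|)^4(1+|t_2|)^4}{\log^3K}.
\]
As $R(1+u+v)\ll\log K$, we conclude that $\sum x_\ell Z_\ell(u,v)\ll(\log K)^{-2}$.

Choose $0\leqslant h\leqslant1$, supported on an interval of length $O(H/K)$, such that $h(\kappa/K)=1$ for $K<k\leqslant K+H$ and $\|h\|_J\ll K^{\delta J}$. If $\delta\leqslant\delta_0/(2J+4)$, the error terms from Theorem \ref{thm: twisted} add up to $O(K^{-2\delta})$. Cauchy's formula gives
\begin{equation}\label{10eq: second}
\sum_{K<k\leqslant K+H}\ \sum_{f\in H_k}\omega_f\big(\Lambda_f^{(\iota)}(0)M(f)\big)^2\ll HK^2(\log K)^{2\iota-2}.
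\end{equation}

\subsection{Conclusion}

For all but at most $\vartheta H$ of the weights $k$, the inner sum in \eqref{10eq: second} is $O(\vartheta^{-1}K^2(\log K)^{2\iota-2})$. Fix such a $k$, and let $n_k$ be the number of $f\in H_k$ with $\Lambda_f^{(\iota)}(0)\neq0$. By \eqref{10eq: first} and H\"older's inequality,
\[
K^2\ll\big(\vartheta^{-1}K^2\big)^{1/2}\Big(\sum_{f\in H_k}\omega_f^2\Big)^{1/4}n_k^{1/4}.
\]
Lemma \ref{lem: weights} below now gives $n_k\gg\vartheta^2K^2$. The first assertion of Theorem \ref{thm: nonvanishing} follows on taking $H=K$ and $\vartheta=1/4$.

\appendix

\section{The Mean Square of the Harmonic Weights}

The use of a zero density estimate to remove harmonic weights follows a standard pattern; compare Kowalski and Michel \cite{KM}.

\begin{lem}\label{lem: weights}
We have $\sum_{f\in H_k}\omega_f^2\ll k^2$.
\end{lem}

\begin{proof}
By \S\ref{sec: basic} and \cite{GJ,Ram00}, the $\Ad f$ are distinct cuspidal representations of $\GL_3$ over $\bfF$. Their analytic conductors are $k^{O(1)}$. By Humphries and Thorner \cite[Theorem 1.1]{HT}, the total number of zeros of the functions $L(s,\Ad f)$, $f\in H_k$, in the region $\mathrm{Re}(s)\geqslant1-2\sigma$, $|\mathrm{Im}(s)|\leqslant k$ is $O(k^{C\sigma+\ve})$, with $C$ absolute. Fix $\sigma>0$ so small that this is $O(k)$.

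If $L(s,\Ad f)$ has no zero in this region, the Borel--Carath\'eodory and three circles theorems give $1/L(s,\Ad f)\ll k^\ve$ for $\mathrm{Re}(s)\geqslant1-\sigma$, $|\mathrm{Im}(s)|\leqslant k/2$. Write $1/L(s,\Ad f)=\sum_\nu b_f(\nu)N(\nu)^{-s}$. A contour shift then yields
\[
\frac1{L(1,\Ad f)}=\sum_\nu\frac{b_f(\nu)}{N(\nu)}\exp\big(-N(\nu)/k^{1/10}\big)+O(1).
\]
For each of the remaining $O(k)$ forms, the weight $\omega_f$, the left side, and the series are all $O(k^\ve)$. It therefore suffices to show that the harmonic mean of the series over all of $H_k$ is $O(1)$.

At a prime $\pi$ we have $b_f(\pi)=-\lambda_f(\pi^2)$, $b_f(\pi^2)=\lambda_f(\pi^2)$, $b_f(\pi^3)=-1$, and $b_f(\pi^j)=0$ for $j\geqslant4$. So $b_f(\nu)$ is either $0$ or $\pm\lambda_f(\nu_0^2)$ for some $\nu_0\,|\,\nu$, and $\nu_0=1$ only when $\nu$ is a cube. We may truncate the series at $N(\nu)\leqslant k^{1/5}$. In this range $\Delta_\kappa(\nu_0^2,1)$ is exponentially small by \eqref{2eq: J bounds}. By \eqref{2eq: Petersson}, only the cubes contribute to the mean, and their contribution is $O(1)$.
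\end{proof}

\end{document}
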